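\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fr}{\mathfrak}
\newcommand{\Ktop}{K^{\mathrm{top}}_*}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
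\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\hol}{hol}

\title[Homogeneous models]{Homogeneous models of closed pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dimension at least five, a locally homogeneous pseudo-Riemannian manifold need not be locally isometric to a homogeneous space. It is shown that this cannot happen on a closed manifold whose fundamental group has no non-abelian free subgroup, or whose Killing algebra is amenable. The dimension and the signature are arbitrary, and no completeness is assumed. Both results follow from a criterion on the isotropy group, which leaves the general problem open for one type of simple factor of the Killing algebra. The proof uses a divisibility property of leafwise signature classes.
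\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s: intro}

Singer \cite{Singer} proved that the universal cover of a complete locally homogeneous Riemannian manifold is homogeneous. Without completeness, there may be no \emph{homogeneous model}, that is, no homogeneous space locally isometric to the given manifold. Examples exist from dimension five on, as shown by Kowalski \cite{Kowalski} (see also \cite{LastariaTricerri}), and by Patrangenaru \cite{Patrangenaru} for indefinite metrics. In dimension at most four, a model always exists by a theorem of Mostow \cite{Mostow}. This is the starting point of the classification of the closed locally homogeneous Lorentzian $3$-manifolds by Dumitrescu and Zeghib \cite{DZ}.

A closed Riemannian manifold is complete, and therefore it has a model if it is locally homogeneous. This argument fails for indefinite metrics, where completeness is a delicate matter even for Lorentzian metrics of constant curvature \cite{Carriere,Klingler}. So the following problem arises, which comes before any use of the theory of $(G,X)$-structures: \emph{does every closed locally homogeneous pseudo-Riemannian manifold have a homogeneous model?} To our knowledge, it is open in dimension at least five. We give an affirmative answer for two large classes of manifolds, in every dimension and signature. We do not solve the problem in general; the remaining case is described in Definition~\ref{d: mixed}.

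\subsection{The Killing algebra}

Let $M$ be a closed connected pseudo-Riemannian manifold whose local isometries act transitively, and fix $x_0\in M$. The following notation is used in the whole paper:
\begin{itemize}
\item $\fr g$ is the \emph{Killing algebra}, formed by the germs at $x_0$ of Killing fields, $\fr r$ is its radical, and $\fr z$ its center;
\item $G$ is the simply connected Lie group of $\fr g$;
\item $H$ is the identity component of the group of germs of local isometries fixing $x_0$, and $\fr h\subset\fr g$ is its Lie algebra.
\end{itemize}
If the connected subgroup of $G$ with Lie algebra $\fr h$ is closed, then the corresponding coset space is a homogeneous model of $M$.

The group $H$ is the identity component of a real algebraic group. Let $C$ be the maximal compact torus in the center of a maximal connected reductive subgroup of $H$. It is unique up to conjugation.

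\begin{defn}\label{d: mixed}
A simple ideal of $\fr g/\fr r$ is called \emph{mixed} if $H$ acts on it through a non-compact group and $C$ acts on it non-trivially.
\end{defn}

\subsection{Existence of homogeneous models}

\begin{mainthm}\label{mt: model}
Let $M$ be a closed connected locally homogeneous pseudo-Riemannian manifold. If $\fr g/\fr r$ has no mixed ideal, then the connected subgroup of $G$ with Lie algebra $\fr h$ is closed, and so $M$ has a homogeneous model. In particular, this holds if $\fr g$ is amenable, that is, if $\fr g/\fr r$ is compact.
\end{mainthm}

No condition is imposed on the action of $H$ on the radical. Our second result replaces the local hypothesis by a topological one.

\begin{mainthm}\label{mt: no free subgroup}
Let $M$ be a closed connected locally homogeneous pseudo-Riemannian manifold. If $\pi_1M$ has no non-abelian free subgroup, then $\fr g/\fr r$ has no mixed ideal, and so $M$ has a homogeneous model.
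\end{mainthm}

\subsection{The role of the signature}

Let us explain the proof of Theorem~\ref{mt: model}. If the subgroup is not closed, then some lattice of loops in $C$, of rank $r$, has a faithful holonomy in a subspace of $\fr z$ of dimension less than $r$. On a closed manifold $N$ that fibers over $M$, these loops define central deck transformations. They are isotopic to the identity along the leaves of a natural foliation. It follows that the index of the leafwise signature operator is concentrated at the trivial character of the lattice. If $p$th roots of the lattice are adjoined to the holonomy group, this character has $p^r$ extensions, and the fundamental class of $N$ becomes divisible by $p^r$, up to a fixed denominator. On the other hand, the volume of $N$ is computed by a polynomial cocycle, which only acquires the denominator $p^{r-1}$. Since $p$ can be any large prime, the volume must vanish, which is absurd.

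Several ingredients have precedents. The non-vanishing of the volume class was exploited by Goldman and Hirsch \cite{GoldmanHirsch}, Benoist and Labourie \cite{BenoistLabourie}, and Morita \cite{Morita}. The lifting of transverse vector fields is a basic device of Molino's theory \cite{Molino}. Homotopically or homologically trivial actions were related to signatures by Farrell \cite{Farrell}, Browder and Hsiang \cite{BrowderHsiang}, and Weinberger \cite{Weinberger}. For the relation between spectral gaps and higher signatures, see Lott \cite{Lott}. The deep result that we need is the split injectivity of the Baum--Connes map for linear groups, due to Guentner, Higson and Weinberger \cite{GHW}, in the form provided by Tu \cite{Tu1999,Tu2005}.

\section{Preliminaries on locally homogeneous manifolds}\label{s: prelim}

\subsection{The bundle of germs of local isometries}\label{ss: germs}

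The following facts are classical \cite{Singer,Nomizu,Gromov}. The germs at $x_0$ of local isometries form a principal bundle over $M$. Its structure group is the algebraic group of automorphisms of $\fr g$ that preserve $\fr h$ and the scalar product of $\fr g/\fr h\equiv T_{x_0}M$. After replacing $M$ by a finite cover, a connected component $P$ of this bundle is an $H$-principal bundle. It has a $\fr g$-valued $1$-form $\theta$ which is an isomorphism on each tangent space, is $H$-equivariant, reproduces the fundamental vector fields, and satisfies $d\theta+\frac12[\theta,\theta]=0$.

Let $\iota:\widetilde H\to G$ be the homomorphism that integrates $\fr h\subset\fr g$, where a tilde denotes the universal cover. The form $\theta$ has a holonomy $\hol:\pi_1P\to G$ and a developing map $\dev:\widetilde P\to G$, with
\[
\dev(\gamma xh)=\hol(\gamma)\dev(x)\,\iota(h)\qquad(\gamma\in\pi_1P,\ h\in\widetilde H)\;.
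\]

A maximal connected reductive subgroup of $H$ is an almost direct product $C\,L_c\,L_n\,T$, where $L_c$ is compact semisimple, $L_n$ is semisimple without compact factors, and $T$ is the identity component of a split torus. Let $I$ be the subgroup generated by $L_n$, $T$ and the unipotent radical of $H$. It is closed, connected and normal, and $H/I$ is compact. Let $K$ be a maximal compact subgroup of $L_n$; thus $I/K$ is contractible. The Lie algebras of $I$ and $K$ are denoted by $\fr i$ and $\fr k$.

Choose a Levi subalgebra $\fr s\subset\fr g$ containing the Lie algebra of $L_n$, and identify $\fr s\equiv\fr g/\fr r$. Let $S$ be the adjoint group of $\fr s$, so that $G=\widetilde S\ltimes R$, where $R$ is the radical. The action on $\fr g/\fr r$ defines a homomorphism $\phi:H\to S$. Write $S=S_1\times S_2$, where $S_1$ is the product of the simple factors on whose Lie algebras $I$ acts trivially. These are the factors where $H$ has compact image, because $I$ is generated by unipotent and $\R$-diagonalizable elements. So the absence of mixed ideals means that
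\begin{equation}\label{no mixed}
\phi(C)\subset S_1\;.
\end{equation}

\subsection{The period group}

The composite $\Ad\circ\,\iota$ factors through the inclusion $H\subset\Aut(\fr g)$. Hence $\Pi:=\iota(\pi_1H)$ is central in $G$. It will be called the \emph{period group}.

\begin{lem}\label{l: discrete}
If $\Pi$ is discrete, then $\iota(\widetilde H)$ is closed in $G$, and $G/\iota(\widetilde H)$ is a homogeneous model of $M$.
\end{lem}

\begin{proof}
The homomorphism $H\to G/\Pi$ induced by $\iota$ is proper, because its composite with $\Ad$ is a closed embedding. So its image is closed, and $\iota(\widetilde H)$ is the preimage of this image in $G$. The scalar product of $\fr g/\fr h$ defines an invariant metric on $G/\iota(\widetilde H)$, and $\dev$ induces local isometries from $M$ to this space.
\end{proof}

\begin{lem}\label{l: Lambda}
Suppose that~\eqref{no mixed} holds and $\Pi$ is not discrete. Then there is a subgroup $\Lambda\cong\Z^r$ of $\pi_1C$ such that:
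\begin{itemize}
\item[(i)] $\iota$ maps $\Lambda$ injectively into $\exp W$, for some linear subspace $W\subset\fr z$ with $\dim W\le r-1$; and
\item[(ii)] $\phi$ maps the loops of $\Lambda$ to contractible loops of $S_1$.
\end{itemize}
\end{lem}

\begin{proof}
The group $\Pi'=\iota(\pi_1C)\,\iota(\pi_1K)$ has finite index in $\Pi$, and the vector group $\exp\fr z$ is open in the center of $G$. Hence $\Pi'\cap\exp\fr z$ is not discrete. Suppose that $\iota(\lambda)\iota(\kappa)\in\exp\fr z$, with $\lambda\in\pi_1C$ and $\kappa\in\pi_1K$. We have $\iota(\kappa)\in\widetilde S_2$, whereas the projection of $\iota(\lambda)$ to $G/R=\widetilde S_1\times\widetilde S_2$ is in $\widetilde S_1$ by~\eqref{no mixed}. So both of these elements are trivial. This means that $\iota(\lambda)\iota(\kappa)=\iota(\lambda)$, and that $\phi$ maps $\lambda$ to a contractible loop.

Thus $\Pi'\cap\exp\fr z$ is a finitely generated free abelian subgroup of $\iota(\pi_1C)$. Let $\Lambda\subset\pi_1C$ be mapped isomorphically onto it. Since it is not discrete, its rank exceeds the dimension of its linear span.
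\end{proof}

\subsection{The manifold $N$ and its foliation}\label{ss: N}

Let
\[
N=P/I\;,\quad\pi=\pi_1N\;,\quad V=S/\phi(I)=S_1\times\big(S_2/\phi(I)\big)\;.
\]
The manifold $N$ is closed and connected, and $C$ acts on it on the right. The manifold $V$ has an $S$-invariant orientation, and a right action of $S_1$ that commutes with the left action of $S$. The projections $P/K\to N$ and $S/\phi(K)\to V$ are fiber bundles with contractible fibers.

An $\fr s$-valued $1$-form $\eta$ on $P$ will be called \emph{admissible} if it is the pull-back of a flat connection form on the principal bundle $P\times_\phi S$ over $M$. The projection $\theta_{\fr s}$ of $\theta$ to $\fr s$ is an example. Any admissible form has a holonomy $\rho_\eta:\pi_1M\to S$, which is also considered as a homomorphism on $\pi$, and a $\rho_\eta$-equivariant developing map
\[
D_\eta:\widetilde N\to V\;.
\]
We say that $\eta$ is \emph{transverse} if $D_\eta$ is a submersion. The form $\theta_{\fr s}$ is transverse. Since $N$ is compact, so are the admissible forms defined by connections close to that of $\theta_{\fr s}$.

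Represent any $\lambda\in\pi_1C$ by a homomorphism $\R/\Z\to C$. It defines a periodic flow on $N$, whose lift $\varphi_t$ to $\widetilde N$ commutes with $\pi$. Then $z_\lambda:=\varphi_1$ is a central element of $\pi$, and $\lambda\mapsto z_\lambda$ is a homomorphism.

\begin{lem}\label{l: isotopy}
With the conditions of Lemma~\ref{l: Lambda}, let $\eta$ be transverse and $\lambda\in\Lambda$. Then $z_\lambda$ is smoothly isotopic to the identity through $\pi$-equivariant diffeomorphisms of $\widetilde N$ that preserve each fiber of $D_\eta$.
\end{lem}

\begin{proof}
Write $D=D_\eta$ and $c(t)=\phi(\lambda(t))\in S_1$. We have $D(\varphi_t(x))=D(x)\,c(t)$. Using a $\pi$-invariant complement of the kernel of $dD$, lift to $\widetilde N$ the fundamental vector fields of the right action of $S_1$ on $V$. The lifts are $\pi$-invariant, and therefore their time-dependent linear combinations are complete, $N$ being closed. So any smooth path $\beta:[0,1]\to S_1$ that starts at the identity defines a $\pi$-equivariant diffeomorphism $\tau_\beta$, depending smoothly on $\beta$, with $D(\tau_\beta(x))=D(x)\,\beta(1)$.

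Let $c_t(s)=c(ts)$. The maps $\tau_{c_t}^{-1}\varphi_t$ preserve the fibers of $D$, and they join the identity to $\tau_c^{-1}z_\lambda$. A contraction of the loop $c$ then joins $\tau_c^{-1}z_\lambda$ to $z_\lambda$ in the required way.
\end{proof}

\subsection{The volume class}\label{ss: volume}

Evaluation of cochains on $\theta$ defines a ring homomorphism
\[
\chi:H^*(\fr g,\fr k)\to H^*(P/K;\R)\equiv H^*(N;\R)\;.
\]
Similarly, any admissible form defines $\chi_\eta:H^*(\fr s,\fr k)\to H^*(N;\R)$. The latter has the following description. A class $a\in H^*(\fr s,\fr k)$ is represented by an invariant closed form on $S/\phi(K)$. So, for any discrete group $\Gamma$ with a homomorphism to $S$, it defines a class $a_\Gamma\in H^*(V_\Gamma;\R)$, where $V_\Gamma=E\Gamma\times_\Gamma V$. Then $\chi_\eta(a)$ is the pull-back of $a_\pi$ by the map $N\to V_\pi$ induced by $D_\eta$.

Let $n=\dim N$, and let $v$ be a generator of $\bigwedge^n(\fr g/\fr i)^*$. The group $I$ acts trivially on $\fr h/\fr i$ and isometrically on $\fr g/\fr h$. Hence $v$ is $I$-invariant. Thus it is a relative cocycle, and it defines a volume form on $N$. This orients $N$ and shows that
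\begin{equation}\label{volume}
\chi([v])\ne0\;.
\end{equation}

Consider the Hochschild--Serre spectral sequence \cite{HochschildSerre} of the ideal $\fr r$, which converges to $H^*(\fr g,\fr k)$. Recall that $H^*(\fr s,\fr k;E)=0$ for any non-trivial irreducible finite-dimensional $\fr s$-module $E$, by the Casimir argument. Therefore
\[
E_2=H^*(\fr s,\fr k;H^*(\fr r))=H^*(\fr s,\fr k)\otimes H^*(\fr r)^{\fr s}\;.
\]
Moreover $H^*(\fr r)^{\fr s}=H^*(\fr g,\fr s)$, and so both factors are represented by cocycles of $(\fr g,\fr k)$. Hence the spectral sequence degenerates, and multiplication gives an isomorphism
\begin{equation}\label{HS}
H^*(\fr s,\fr k)\otimes H^*(\fr g,\fr s)\cong H^*(\fr g,\fr k)\;,
\end{equation}
where the filtration is given by the degree in the first factor. From~\eqref{volume} and~\eqref{HS}, we obtain the following.

\begin{lem}\label{l: a nu}
There are homogeneous classes $a\in H^*(\fr s,\fr k)$ and $\nu\in H^*(\fr g,\fr s)$ such that $\langle\chi_{\theta_{\fr s}}(a)\smile\chi(\nu),[N]\rangle\ne0$.
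\end{lem}

\section{Divisibility of signature classes}\label{s: divisibility}

This section is independent of the previous one.

\subsection{Preliminaries on the assembly map}\label{ss: assembly}

Let $\Gamma$ be a countable torsion-free group that acts smoothly on an oriented manifold $V$, preserving the orientation. Let $B=C_0(V)\rtimes_r\Gamma$. The following known results will be used.

\begin{itemize}

\item[(A1)] The source $\Ktop(V,\Gamma)$ of the Baum--Connes map $\mu:\Ktop(V,\Gamma)\to K_*(B)$ is the reduced $K$-homology of the Thom space of the bundle over $V_\Gamma$ induced by $TV$. The Chern character and the Thom isomorphism give a homomorphism $\ch:\Ktop(V,\Gamma)\to H_*(V_\Gamma;\Q)$. Both $\mu$ and $\ch$ are natural for inclusions of groups \cite{BaumConnes,BCH}, \cite[II.10 and III.7]{Connes}.

\item[(A2)] Let $Z\to N$ be a $\Gamma$-covering of a closed oriented $n$-manifold, let $D:Z\to V$ be an equivariant submersion, and let $F:N\to V_\Gamma$ be the induced map. Give $Z$ an invariant metric. The signature operators of the fibers $Z_y$ of $D$ (the odd ones if the fibers have odd dimension) define a class $x\in\Ktop(V,\Gamma)$. The component of degree $n$ of its Chern character is
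\[
\ch_n(x)=\pm2^jF_*[N]\;,
\]
where $j$ depends only on the dimensions. These operators form a regular self-adjoint operator $\DD$ on a Hilbert $B$-module $\EE$, whose index is $\mu(x)$, and $g(\DD)\in\KK(\EE)$ for all $g\in C_0(\R)$. The algebra $\KK(\EE)$ of compact operators acts faithfully on the family of spaces of $L^2$ forms on the fibers, where $\DD^2$ acts as the Laplacian \cite{BaumConnes,Connes,Vassout}.

\item[(A3)] The commutative ring $KK^\Gamma(\C,\C)$ acts on $\Ktop(V,\Gamma)$ and $K_*(B)$, and $\mu$ is linear over it \cite{Kasparov}. The unitary characters of $\Gamma$ act on $\Ktop(V,\Gamma)$ by twisting with flat line bundles, and on $K_*(B)$ through the dual automorphisms of $B$. If $\Gamma$ is linear, then $\mu$ is injective, and there is an idempotent $\gamma\in KK^\Gamma(\C,\C)$ such that the image of $\mu$ is $\gamma\,K_*(B)$ \cite{GHW,Tu1999,Tu2005}.

\item[(A4)] For each $k$, there is an integer $e(k)\ge1$ with the following property. If $V_\Gamma$ is homotopy equivalent to a CW complex of dimension at most $k$, then $e(k)\ch$ takes values in the image of $H_*(V_\Gamma;\Z)$. This is the integrality theorem of Adams \cite{Adams}, applied to the Spanier--Whitehead duals of the finite subcomplexes of the Thom space.

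\end{itemize}

\subsection{Conditions on $\Gamma$}\label{ss: conditions}

Consider the data of~(A2). Let $\Theta\cong\Z^r$ be a central subgroup of $\Gamma$ that acts trivially on $V$. Suppose that every element of $\Theta$ is smoothly isotopic to the identity through $\Gamma$-equivariant diffeomorphisms of $Z$ that preserve each fiber of $D$.

Moreover let $\Gamma'=\Gamma\,\Theta'$ be a torsion-free linear group containing $\Gamma$, where $\Theta'$ is central in $\Gamma'$ and $\Gamma\cap\Theta'=\Theta$ has finite index in $\Theta'$. Extend the action on $V$ to $\Gamma'$ by letting $\Theta'$ act trivially.

\subsection{Concentration at the trivial character}

\begin{lem}\label{l: gap}
For each $z\in\Theta$, there is a constant $c$ such that
\[
\|z^*u-u\|\le c\,\big(\|du\|+\|d^*u\|\big)
\]
for all $y\in V$ and all compactly supported smooth forms $u$ on $Z_y$.
\end{lem}

\begin{proof}
Let $w=z^*-1$. Cartan's formula, applied to the isotopy, gives $w=dh+hd$ for an operator $h$ on the forms of $Z_y$. The isotopy is equivariant and $N$ is compact. Hence $h$ is bounded on $L^2$, uniformly in $y$, and commutes with $z^*$. The operator $z^*$ is unitary and commutes with $d$ and $d^*$. So $\|w^*u\|=\|wu\|$, and
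\begin{align*}
\|wu\|^2&=\langle dhu,wu\rangle+\langle hdu,wu\rangle
=\langle hw^*u,d^*u\rangle+\langle hdu,wu\rangle\\
&\le\|h\|\,\|wu\|\,\big(\|d^*u\|+\|du\|\big)\;.\qedhere
\end{align*}
\end{proof}

The elements of $\Theta$ are central unitary multipliers of $B$. Thus $C(\widehat\Theta)$ acts on $B$ by central multipliers, where $\widehat\Theta$ is the dual torus. Its induced action on $\EE$ is given by the deck transformations on the fibers. For any open $O\subset\widehat\Theta$, let $B_O$ be the closed ideal $C_0(O)\,B$.

\begin{lem}\label{l: ideal}
For any open neighborhood $O$ of the trivial character, $\mu(x)$ is in the image of $K_*(B_O)\to K_*(B)$.
\end{lem}

\begin{proof}
Take a basis $z_1,\dots,z_r$ of $\Theta$, and let $Q=\sum_i|z_i-1|^2\in C(\widehat\Theta)$. There is some $\delta>0$ such that $Q\ge\delta$ outside $O$. The fibers of $D$ are complete, and therefore Lemma~\ref{l: gap} gives $Q\le c'\DD^2$ on all of them, for some constant $c'$. Choose $\epsilon>0$ with $c'\epsilon^2<\delta$. For any real $g\in C_0(\R)$ supported in $[-\epsilon,\epsilon]$, we get
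\[
g(\DD)\,Q\,g(\DD)\le c'\epsilon^2g(\DD)^2
\]
in $\KK(\EE)$. On the module $\EE\otimes_B(B/B_O)$, the left-hand side is at least $\delta\,g(\DD)^2$, and so $g(\DD)$ vanishes there. This means that $\DD$ induces an invertible operator on that module. Hence $\mu(x)$ is mapped to zero in $K_*(B/B_O)$.
\end{proof}

\begin{thm}\label{t: divisibility}
With the conditions of Section~\ref{ss: conditions}, let $x'$ be the image of $x$ in $\Ktop(V,\Gamma')$. Then there is some $x''\in\Ktop(V,\Gamma')$ such that
\[
\ch(x')=[\Theta':\Theta]\,\ch(x'')\;.
\]
\end{thm}

\begin{proof}
Let $B'=C_0(V)\rtimes_r\Gamma'$, and let $X$ be the group of characters of $\Gamma'/\Gamma\cong\Theta'/\Theta$. It acts on $B'$ by dual automorphisms, which fix $B$ pointwise. It also acts on $\widehat{\Theta'}$ by translations, as the group of the covering $\widehat{\Theta'}\to\widehat\Theta$, and these two actions are compatible.

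Take a small open ball $O$ around the trivial character of $\Theta$, and let $O'$ be its preimage in $\widehat{\Theta'}$. The ideal $B'_{O'}$ contains $B_O$. It is the direct sum of the ideals defined by the components of $O'$, and $X$ permutes them simply transitively. By Lemma~\ref{l: ideal}, $\mu(x)$ has a lift to $K_*(B_O)$. The image of this lift in $K_*(B'_{O'})$ is $X$-invariant, and therefore it is the sum of the $X$-translates of any one of its components. Passing to $K_*(B')$, we obtain
\[
\mu(x')=\sum_{\xi\in X}\xi\cdot y
\]
for some $y\in K_*(B')$.

Apply~(A3) to $\Gamma'$, and write $\gamma\cdot y=\mu(x'')$. Since $\gamma$ fixes $\mu(x')$ and commutes with every $\xi$, the injectivity of $\mu$ gives $x'=\sum_\xi\xi\cdot x''$. Finally, $\ch(\xi\cdot x'')=\ch(x'')$ because the line bundle of $\xi$ has finite order.
\end{proof}

\section{Existence of homogeneous models}\label{s: existence}

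We return to the notation of Section~\ref{s: prelim}. By Lemma~\ref{l: discrete}, Theorem~\ref{mt: model} will follow if a contradiction is obtained from these assumptions: \eqref{no mixed} holds and $\Pi$ is not discrete. They are made in the whole section. Fix $\Lambda$, $r$ and $W$ as in Lemma~\ref{l: Lambda}, and $a$ and $\nu$ as in Lemma~\ref{l: a nu}. Let $d$ be the degree of $\nu$.

\subsection{A polynomial cocycle}

The next lemma uses the nilshadow construction of Auslander and Green \cite{AuslanderGreen}, made compatible with $\fr s$. For a simply connected nilpotent Lie group $U$, let $\Aff(U)=U\rtimes\Aut(U)$.

\begin{lem}\label{l: nilshadow}
There is a simply connected nilpotent Lie group $U$, whose Lie algebra contains $\fr z$ as a central subalgebra, and a homomorphism $G\to\Aff(U)$ such that:
\begin{itemize}
\item[(i)] $\widetilde S$ fixes the identity element $e\in U$, and the elements of $\widetilde S$ that are central in $G$ act trivially;
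\item[(ii)] for $w\in\fr z$, the element $\exp w\in G$ acts as the translation by $\exp w\in U$; and
\item[(iii)] $\nu$ is represented by the pull-back, by $g\mapsto g\cdot e$, of a closed form $\omega$ on $U$ which is left invariant and $G$-invariant.
\end{itemize}
\end{lem}

\begin{proof}
Let $\fr n$ be the nilradical of $\fr g$, and let $\fr c$ be a Cartan subalgebra of the centralizer of $\fr s$ in $\fr r$. We have $\fr z\subset\fr c\cap\fr n$, and $\fr r=\fr c+\fr n$ because $[\fr g,\fr r]\subset\fr n$. For $x\in\fr c$, let $\sigma(x)$ be the semisimple part of $\ad x$ on $\fr g$. The generalized weight decomposition for the nilpotent algebra $\fr c$ shows that $\sigma$ is linear, and that its image $\fr t$ is an abelian algebra of derivations. These derivations vanish on $\fr s+\fr c$ and take values in $\fr n$. Moreover $\sigma=0$ on $\fr c\cap\fr n$. Extend $\sigma$ linearly to $\fr r$ by zero on $\fr n$.

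In $\hat{\fr g}=\fr g\rtimes\fr t$, consider the subspace $\fr u=\{\,x-\sigma(x)\mid x\in\fr r\,\}$. It is a solvable ideal since $[\hat{\fr g},\fr u]\subset\fr n\subset\fr u$. It is spanned by $\fr n$ and the elements $x-\sigma(x)$ with $x\in\fr c$, which are $\ad$-nilpotent. So $\fr u$ is nilpotent by the theorems of Lie and Engel. We have $\hat{\fr g}=\fr u\rtimes(\fr s\oplus\fr t)$, and $\fr z$ is central in $\hat{\fr g}$. Let $U$ be the simply connected group of $\fr u$. The inclusion $\fr g\subset\hat{\fr g}$ induces a homomorphism $G\to\Aff(U)$. It satisfies~(ii), and also~(i) because $\fr u\cong\fr r$ as $\fr s$-modules.

For $x\in\fr c$, the contraction with $x$ preserves the relative complex $C^*(\fr g,\fr s)$. So the Lie derivative by $x$ acts trivially on $H^*(\fr g,\fr s)$, and the same holds for its semisimple part, which is the action of $\sigma(x)$. Since $\fr t$ acts semisimply, $\nu$ has a $\fr t$-invariant representative. The $\fr t$-invariant subcomplex of $C^*(\fr g,\fr s)$ is $C^*(\hat{\fr g},\fr s\oplus\fr t)$, whose elements are the $\hat{\fr g}$-invariant forms on $U$. This gives~(iii).
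\end{proof}

Embed the algebraic group $\Aff(U)$ in some $\SL_m(\R)$. The kernel of $\pi_1P\to\pi$ is the image of $\pi_1K$, whose holonomy acts trivially on $U$ by Lemma~\ref{l: nilshadow}-(i). So $\hol$ induces a homomorphism $\alpha:\pi\to\Aff(U)\subset\SL_m(\R)$. For $\lambda\in\Lambda$, the unipotent matrix $\alpha(z_\lambda)$ is the translation by $\iota(\lambda)\in\exp W$. Thus $\lambda\mapsto\log\alpha(z_\lambda)$ is additive and injective. Extend it linearly to $\Lambda_\Q=\Lambda\otimes\Q$, and denote by $u(\lambda)$ the exponential of its value at $\lambda$. The matrices $u(\lambda)$ commute with the image of $G$.

\begin{prop}\label{p: cocycle}
There is a real polynomial $f$ in the entries of $d+1$ matrices such that:
\begin{itemize}
\item[(i)] $f$ restricts to a left invariant (homogeneous) cocycle on the group $\alpha(\pi)\,u(\Lambda_\Q)$, whose class is pulled back to $\chi(\nu)$ on $N$; and
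\item[(ii)] for all $g_0,\dots,g_d\in\alpha(\pi)$, the polynomial
\[
(\lambda_0,\dots,\lambda_d)\mapsto f\big(g_0u(\lambda_0),\dots,g_du(\lambda_d)\big)
\]
on $\Lambda_\Q^{d+1}$ has total degree at most $r-1$.
\end{itemize}
\end{prop}

\begin{proof}
Define straight simplices in $U$ as iterated cones, parametrized by cubes: $\Delta(p_0)=p_0$, and
\[
\Delta(p_0,\dots,p_d)(t_1,\dots,t_d)=p_0\exp\Big(t_1\log\big(p_0^{-1}\Delta(p_1,\dots,p_d)(t_2,\dots,t_d)\big)\Big)\;.
\]
This construction is compatible with faces, is $\Aff(U)$-equivariant, and is polynomial in exponential coordinates. Hence
\[
f(g_0,\dots,g_d)=\int_{\Delta(g_0\cdot e,\dots,g_d\cdot e)}\omega
\]
is given by a polynomial in the matrix entries. By Stokes' theorem, it is an invariant cocycle on the image of $G$. The class $\chi(\nu)$ is obtained by pulling back $\omega$ with any section of the flat $U$-bundle over $N$ defined by $\alpha$, because $U$ is contractible. Taking a section that is straight on the simplices of a triangulation, we get~(i).

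Now replace each $p_i$ by $p_i\exp w_i$, with $w_i\in W$. Since $W$ is central, $\Delta(p_0,\dots,p_d)$ is multiplied by $\exp(\sum_i\beta_iw_i)$, where the functions $\beta_i$ are the barycentric coordinates. So $\sum_iw_i\,d\beta_i$ is added to the pull-back of the Maurer--Cartan form of $U$. A term of degree $k$ in $(w_0,\dots,w_d)$ of the resulting integral is obtained by inserting $k$ vectors of $W$ in the alternating form $\omega$. It vanishes if $k>\dim W$, which proves~(ii).
\end{proof}

\subsection{Reduction to algebraic holonomy}

To apply~(A4), a group of finite cohomological dimension is needed. It will be obtained by deforming the holonomy in $S$ and specializing $\alpha$.

The algebra $\fr s$ has a basis with rational structure constants. So the homomorphisms $\pi_1M\to\Aut(\fr s)$ form a real algebraic set defined over $\Q$, in which the points with algebraic coordinates are dense. Moreover any homomorphism close to $\rho_{\theta_{\fr s}}$ is the holonomy of a nearby flat connection on the same bundle. We can therefore fix a transverse admissible form $\eta$ such that $\rho:=\rho_\eta$ has entries in a real number field and
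\begin{equation}\label{eta}
\langle\chi_\eta(a)\smile\chi(\nu),[N]\rangle\ne0\;.
\end{equation}

Let $\Sigma$ be the group of elements of $S$ whose entries lie in the ring of integers of that field, with a suitable integer inverted so that $\rho(\pi)\subset\Sigma$. By the theorem of Borel and Serre \cite{BorelSerre}, $\Sigma$ is of type $FP_\infty$. So $V_\Sigma$ has finitely generated integral homology in each degree, and $a_\Sigma$ is a real linear combination of integral classes. By~\eqref{eta}, there is some $b\in H^{n-d}(V_\Sigma;\Z)$ such that
\[
J:=\langle b\smile[f],[N]\rangle\ne0\;,
\]
where the pull-backs to $N$ are omitted from the notation.

Let $\cA\subset\R$ be the finitely generated ring generated by $1/m!$, the entries of $\alpha(\pi)$ and the coefficients of $f$. It contains $J$ and the entries of the matrices $\log\alpha(z_\lambda)$ ($\lambda\in\Lambda$). It also contains the coefficients of the polynomials of Proposition~\ref{p: cocycle}-(ii), written in a basis of $\Lambda$. Consequently, for every prime $p$,
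\begin{equation}\label{denominator}
p^{r-1}f\ \text{takes values in}\ \cA\ \text{on the group}\ \alpha(\pi)\,u(p^{-1}\Lambda)\;.
\end{equation}

\begin{lem}\label{l: specialization}
For any finitely generated additive subgroup $E\subset\cA$, there is a homomorphism $\psi:\cA\otimes\Q\to\overline\Q$ that is injective on $E$.
\end{lem}

\begin{proof}
By Noether normalization, the domain $\cA\otimes\Q$ is finite over a polynomial ring $\Q[t_1,\dots,t_k]$. The norm of any non-zero $x\in\cA\otimes\Q$ is a non-zero element of this polynomial ring, and it is divisible by $x$ in $\cA\otimes\Q$. The norm is a polynomial map on $E\otimes\Q$, and so the degrees of the norms of the elements of $E$ have a common bound. Choose a point of $\overline\Q{}^k$ where no non-zero rational polynomial satisfying that bound vanishes; it is enough that each coordinate has large degree over the previous ones. Evaluation at this point extends to $\cA\otimes\Q$ by integrality, and any extension has the stated property.
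\end{proof}

Fix such a $\psi$ for the group generated by $J$ and the entries of the matrices $\log\alpha(z_\lambda)$. Let $\OO$ be the ring of integers of a number field with some integer inverted, chosen to contain $\psi(\cA)$ and the entries of $\rho(\pi)$. We obtain a block diagonal representation
\[
\varrho=(\rho,\psi\circ\alpha):\pi\to\SL_{m+\dim\fr s}(\OO)\;.
\]
Its image has a neat subgroup $\Gamma$ of finite index \cite[Theorem~6.11]{Raghunathan}. In particular, no element of $\Gamma$ has a root of unity other than $1$ as an eigenvalue. The group $\Gamma$ has finite cohomological dimension, being torsion-free, finitely generated and linear over a number field \cite{Serre}. It acts on $V$ through its first block, which lies in $\Sigma$. Let
\[
Z=\widetilde N/\ker\varrho\;,\quad N'=\Gamma\backslash Z\;,\quad
\Lambda'=\{\,\lambda\in\Lambda\mid\varrho(z_\lambda)\in\Gamma\,\}\;.
\]
Then $N'\to N$ is a covering of some finite degree $q$, the group $\Lambda'$ has rank $r$, and $D_\eta$ induces a $\Gamma$-equivariant submersion $Z\to V$.

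For $\lambda\in\Lambda_\Q$, let $u'(\lambda)=(1,\psi(u(\lambda)))$. By the choice of $\psi$, this is an injective homomorphism. For $\lambda\in\Lambda$, we have $u'(\lambda)=\varrho(z_\lambda)$ because $\rho$ factors through $\pi_1M$. For any prime $p$, set
\[
\Theta=u'(\Lambda')\;,\quad\Theta_p=u'(p^{-1}\Lambda')\;,\quad\Gamma_p=\Gamma\,\Theta_p\;.
\]
Note that $\Theta_p$ is central in $\Gamma_p$, and $[\Theta_p:\Theta]=p^r$.

\subsection{Proof of Theorem~\ref{mt: model}}

\begin{claim}\label{cl: Gamma_p}
The group $\Gamma_p$ is torsion-free and has the same cohomological dimension as $\Gamma$. If $p$ is large enough, then $\Gamma\cap\Theta_p=\Theta$.
\end{claim}

Any element of $\Gamma_p$ has the same eigenvalues as some element of $\Gamma$. So, if it has finite order, it is unipotent, and therefore trivial. The equality of the cohomological dimensions follows from Serre's theorem on subgroups of finite index \cite{Serre}.

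Next, let $\Z[1/l]=\OO\cap\Q$; recall that $m!$ is invertible in this ring. The elements $\lambda\in\Lambda_\Q$ such that $\log u'(\lambda)$ has entries in $\OO$ form a finitely generated $\Z[1/l]$-module. It contains $\Lambda'[1/l]$ with finite index, and it contains every $\lambda$ with $u'(\lambda)\in\Gamma$. Thus $\Gamma\cap\Theta_p=\Theta$ if $p$ divides neither $l$ nor that index. This proves Claim~\ref{cl: Gamma_p}.

By Lemma~\ref{l: isotopy} and Claim~\ref{cl: Gamma_p}, the covering $Z\to N'$ satisfies the conditions of Section~\ref{ss: conditions} with $\Gamma'=\Gamma_p$, for all large $p$. Moreover the spaces $V_{\Gamma_p}$ are homotopy equivalent to CW complexes of dimension at most some $k$, independent of $p$. Let $F:N'\to V_{\Gamma_p}$ be the induced map. By Theorem~\ref{t: divisibility}, (A2) and~(A4), there is an integral class $y_p\in H_n(V_{\Gamma_p};\Z)$ such that
\begin{equation}\label{divisible}
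e(k)\,2^jF_*[N']=p^r\,y_p\quad\text{in}\ H_n(V_{\Gamma_p};\Q)\;.
\end{equation}

Let $f^\psi$ be the polynomial obtained by applying $\psi$ to the coefficients of $f$. The second block of any element of $\Gamma_p$ is the image by $\psi$ of an element of $\alpha(\pi)\,u(p^{-1}\Lambda)$. Hence $f^\psi$ defines a cocycle on $\Gamma_p$, and $p^{r-1}f^\psi$ takes values in $\OO$ by~\eqref{denominator}. Pull back $b$ to $V_{\Gamma_p}$, and evaluate $b\smile[f^\psi]$ on both sides of~\eqref{divisible}. We get
\[
e(k)\,2^jq\,\psi(J)=p\,\big\langle b\smile[p^{r-1}f^\psi],y_p\big\rangle\in p\,\OO\;.
\]
The left-hand side is non-zero and independent of $p$. But a non-zero element of $\OO$ is divisible by only finitely many primes. This contradiction proves Theorem~\ref{mt: model}.\qed

\section{Fundamental groups without free subgroups}\label{s: no free subgroup}

The assumptions of Section~\ref{s: existence} are now dropped.

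\subsection{Rigidity of the classes of $\fr s$}

The following is a version of the usual rigidity of secondary characteristic classes.

\begin{lem}\label{l: rigidity}
If $\eta_t$ is a smooth path of admissible forms, then $\chi_{\eta_t}$ is independent of $t$.
\end{lem}

\begin{proof}
Take a cocycle $a\in C^k(\fr s,\fr k)$ with $k>0$, and define $a'\in C^{k-1}(\fr s,\fr k;\fr s^*)$ by $a'(x_2,\dots,x_k)=a(\,\cdot\,,x_2,\dots,x_k)$. The map $a\mapsto a'$ commutes with the differentials up to sign. Since $H^*(\fr s,\fr k;\fr s^*)=0$, we have $a'=da''$ for some relative cochain $a''$. The form $\dot\eta_t$ is horizontal and equivariant, and it is closed for the flat connection $\eta_t$. Therefore
\[
\frac{d}{dt}\,a(\eta_t)=\langle\dot\eta_t\wedge a'(\eta_t)\rangle=-d\,\langle\dot\eta_t\wedge a''(\eta_t)\rangle\;,
\]
where all of the forms in brackets descend to $P/K$.
\end{proof}

Let $K_S$ be a maximal compact subgroup of $S$ containing $\phi(K)$, and let $m_0=\dim K_S-\dim K$.

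\begin{lem}\label{l: vanishing}
Suppose that $\pi_1M$ has no non-abelian free subgroup. Then, after replacing $M$ by a finite cover, $\chi_{\theta_{\fr s}}$ vanishes in the degrees greater than $m_0$.
\end{lem}

\begin{proof}
By the Tits alternative \cite{Tits}, we can assume that $\rho_{\theta_{\fr s}}$ takes values in the identity component of a solvable algebraic subgroup of $S$. By \cite{BorelTits}, this component lies in a parabolic subgroup whose unipotent radical contains its unipotent radical. Conjugate $\rho_{\theta_{\fr s}}$ by a split one-parameter subgroup that contracts the unipotent radical of the parabolic subgroup. The resulting path of homomorphisms extends polynomially to the value $0$ of the multiplicative parameter, and the limit takes values in a connected abelian subgroup. After passing to a further finite cover, the image of the limit is free abelian, and so the limit can be smoothly deformed to the trivial homomorphism.

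These paths of homomorphisms are realized by smooth paths of admissible forms. By Lemma~\ref{l: rigidity}, $\chi_{\theta_{\fr s}}=\chi_\eta$ for some $\eta$ with trivial holonomy. The classes in the image of $\chi_\eta$ are pulled back from $V$, which is homotopy equivalent to the $m_0$-dimensional manifold $K_S/\phi(K)$.
\end{proof}

\subsection{Proof of Theorem~\ref{mt: no free subgroup}}

Pass to the finite cover of Lemma~\ref{l: vanishing}, which does not change $\fr g$ or $H$. Let $m_1=\dim V$. We have
\[
m_1-m_0=\dim S/K_S-\dim\phi(I)/\phi(K)\ge0\;,
\]
because $\phi(I)/\phi(K)$ is a closed orbit in $S/K_S$. If equality holds, then $\phi(I)$ is transitive on $S/K_S$, and so $V$ is compact.

Write the volume cocycle as $v=v_0\wedge v_1$, where $v_0$ generates $\bigwedge^{m_1}(\fr s/\phi_*\fr i)^*$. Thus $v$ has filtration at least $m_1$ in the spectral sequence of Section~\ref{ss: volume}. So only classes of $H^*(\fr s,\fr k)$ of degree at least $m_1$ appear in the expression of $[v]$ given by~\eqref{HS}. By~\eqref{volume} and Lemma~\ref{l: vanishing}, it follows that $m_1=m_0$, and that $[v]$ has a non-zero component in $H^{m_1}(\fr s,\fr k)\otimes H^*(\fr r)^{\fr s}$.

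In the term $E_1=C^*(\fr s,\fr k;H^*(\fr r))$, the cocycle $v$ defines the cocycle $v_0\otimes[v_1|_{\fr r}]$. The $\fr s$-equivariant projection of $H^*(\fr r)$ onto its invariants maps it to a cocycle $v_0\otimes\bar v_1$, which represents the above component. So $\bar v_1\ne0$, and therefore $dv_0=0$. By Cartan's formula, $v_0$ is $\phi(I)$-invariant.

Hence $V$ is compact and has an $S$-invariant volume. The connected group $\phi(I)$ is contained in the product of the non-compact factors of $S$. By Borel's density theorem \cite[Chapter~V]{Raghunathan}, it is normal in that product, and so it is the whole product because it is cocompact. Thus $S_2=\phi(I)=\phi(L_n)$. Since $C$ commutes with $L_n$ and $S_2$ has trivial center, we obtain~\eqref{no mixed}. The existence of a model now follows from Theorem~\ref{mt: model}.\qed

\section{Examples and open problems}\label{s: ex}

\begin{ex}\label{ex: Kowalski}
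Let $E$ be the diagonal matrix with entries $i$ and $-i$, let $\vartheta$ be irrational, and take
\[
\fr g=\fr{su}(2)\oplus\fr{su}(2)\oplus\R\;,\quad
\fr h=\{\,(sE,tE,s+\vartheta t)\mid s,t\in\R\,\}\;.
\]
The corresponding local coset space is the quotient of $\SU(2)\times\SU(2)$ by an irrational line of a maximal torus, as in Kowalski's example. The period group contains the dense subgroup $2\pi(\Z+\vartheta\Z)$ of $\fr z=\R$. The cosets of that line form a Riemannian flow on the closed manifold $\SU(2)\times\SU(2)$, whose transverse geometry is this local coset space. So Theorem~\ref{mt: model} does not extend to transverse structures of foliations, even Riemannian ones.
\end{ex}

\begin{ex}
The unit tangent bundle of a closed hyperbolic $3$-manifold is locally homogeneous under $\fr{sl}_2(\C)\oplus\R$, where the second factor generates the geodesic flow. The isotropy group is $\C^*$, it preserves a metric of signature $(3,2)$, and $\fr{sl}_2(\C)$ is a mixed ideal for this pair. Here the circle $C$ acts on $V=\SL_2(\C)/\R^*$ by a loop that is contractible in $\SL_2(\C)$, after being doubled. But no multiple of it is contractible in the group of equivariant diffeomorphisms of $V$. This is why the proof of Lemma~\ref{l: isotopy} does not apply to mixed ideals.
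\end{ex}

\begin{rem}
The metric was only used to obtain the bundle $(P,\theta)$, with $H$ the identity component of an algebraic subgroup of $\Aut(\fr g)$ that acts on $\fr g/\fr h$ with determinant one. Theorems~\ref{mt: model} and~\ref{mt: no free subgroup} hold for any such structure on a closed manifold; for instance, for a locally homogeneous linear connection together with a parallel volume form.
\end{rem}

\begin{quest}
Does Theorem~\ref{mt: model} hold when there are mixed ideals? By Theorem~\ref{mt: no free subgroup}, the fundamental group of any counterexample contains a non-abelian free group.
\end{quest}

\begin{quest}
Is there a proof of Theorem~\ref{mt: no free subgroup} that does not use higher signatures?
\end{quest}

\end{document}
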